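\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ot}{\widetilde{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Carve}{\mathrm{Carve}}

\title{Instance-Optimal Metric Decompositions and Ultrametric Embeddings in Close to Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how quickly one can find a random partition of a weighted graph, or a probabilistic embedding of it into ultrametrics, that is nearly the best possible \emph{for that graph}. The near-linear-time algorithms for general graphs guarantee the worst-case bound $O(\log n)$, even when the input admits a constant. Constant-factor approximations are known~\cite{KR11,MST23}, but they solve linear programs of cubic size.

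For every integer $k\ge1$, we give $O(k)$-approximation algorithms that run in time $m^{1+o(1)}n^{O(1/k)}$ on graphs with $n$ vertices, $m$ edges and polynomially bounded integer lengths. They apply to ultrametric embeddings and, with an $O(k)$ relaxation of the cluster diameter, to separating and padded decompositions. Consequently, any existence theorem for one of these objects can be realized, up to constant factors, in time $O(m^{1+\varepsilon})$ for every fixed $\varepsilon>0$, by one algorithm that knows nothing about the structure of the input.

On $K_r$-minor-free graphs we replace $O(k)$ by an absolute constant. In particular, we sample padded decompositions with the optimal parameter $O(\log r)$ in time $m\,(r\log n)^{O(1)}$. Conroy and Filtser~\cite{CF25} constructed such decompositions in unspecified polynomial time. For a metric given by its distance matrix, we obtain constant-factor approximations in $O(n^2)$ time, and we show that this is optimal for ultrametric embeddings.
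\end{abstract}

\section{Introduction}\label{sec:intro}

Random partitions of a metric space are a basic tool in the design of algorithms. One asks for clusters of diameter at most $\Delta$ such that nearby points are likely to stay together. In a \emph{separating} decomposition, two points $u,v$ are split with probability at most $\beta\cdot d(u,v)/\Delta$. A \emph{padded} decomposition gives a similar guarantee for whole balls. Combining partitions at all scales gives a probabilistic embedding into \emph{ultrametrics}, or equivalently, up to a constant factor, into hierarchically separated trees. In applications, the parameter $\beta$ or the distortion of the embedding typically becomes a factor in an approximation ratio.

For all three objects the optimal worst-case bound is $\Theta(\log n)$~\cite{Bar96,FRT04}, and it can be attained in near-linear time~\cite{MS09,MPX13,BGS17}. Many inputs admit much better parameters. Two lines of work exploit this, and both give up the fast running time.

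\paragraph{Relative Guarantees via Linear Programming~\cite{KR11,MST23}.}
Krauthgamer and Roughgarden~\cite{KR11} treated the search for a decomposition as an optimization problem. They wrote it as a \emph{consistent labeling} problem, in which each point chooses a nearby center and close points should agree. By rounding a linear program as in Kleinberg and Tardos~\cite{KT02}, they obtained a $2$-approximation for separating decompositions and a bicriteria approximation for padded ones. Munagala, Sankar and Taylor~\cite{MST23} used a labeling program across all scales to approximate the optimal ultrametric distortion within a constant. These programs compare pairs of points on every possible center, so their size can be cubic in $n$ even for a sparse graph.

\paragraph{Better Bounds for Structured Inputs~\cite{CF25,KPP26}.}
The second approach treats one family of metrics at a time. For $K_r$-minor-free graphs, the padding parameter was improved from $O(r^3)$~\cite{KPR93} to $O(r^2)$~\cite{FT03} and $O(r)$~\cite{AGG19}. Conroy and Filtser~\cite{CF25} then proved the tight bound $O(\log r)$. They note that their preprocessing takes polynomial time, with no explicit bound. For point sets in $\ell_2$ and $\ell_\infty$, Krauthgamer, Petruschka and Petruschka~\cite{KPP26} recently gave fast algorithms of nearly optimal quality. They point out an obstacle to the generic method of decomposing a sparse spanner: the fast graph algorithms lose a factor of $\log n$, whatever structure the points have.

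\paragraph{Motivating Questions and Contributions.}
These works leave two questions open.
\begin{itemize}
\item Can one compete with the best decomposition, or the best ultrametric embedding, of an arbitrary graph in time close to linear?
\item Can the optimal decompositions of minor-free graphs be found in near-linear time?
\end{itemize}
We answer both positively: the first with a constant factor in time $O(m^{1+\varepsilon})$ for every fixed $\varepsilon>0$, and the second with an overhead polynomial in $r$.

\subsection{Overview of Results}

All of our algorithms start from a neighborhood cover~\cite{AP90,ABCP98}. Its sets have diameter $O(k\Delta)$, every ball of radius $\Delta$ lies in one of them, and every vertex lies in $\Ot(n^{1/k})$ of them. Each cluster of an unknown optimal partition fits inside a set of the cover. We can therefore use these sets as the labels, and each vertex has only a short list to choose from. The resulting labeling problems are then solved in time close to linear in the graph and polynomial in the list length.

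\paragraph{Ultrametric Embeddings and Separating Decompositions (Theorems~\ref{thm:ultra} and~\ref{thm:sep}).}
In time $m^{1+o(1)}n^{3/k}$ we compute an embedding into ultrametrics whose distortion is within $O(k)$ of optimal. In the same time we compute a partition with diameter $O(k\Delta)$ whose separation probabilities are at most $12$ times the best bound $\beta\, d(u,v)/\Delta$ achievable with diameter $\Delta$. The obstacle to using multiplicative weights here is that cutting a very short edge violates its constraint by a polynomial factor. We avoid this by requiring each label separately to be Lipschitz. The width then depends only on the list length and the number of scales, and each iteration is a minimum-cost flow problem.

\paragraph{Padded Decompositions (Theorem~\ref{thm:pad}).}
We obtain an $O(k)$-approximation for padded decompositions in time $\Ot(mn^{O(1/k)})$, using only shortest-path computations. The program has a constraint for every pair of close vertices, so we cannot write it down. However, the multiplicative weight of such a constraint is a product of two vertex weights, and the sums we need can be estimated by sampling.

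\paragraph{Minor-Free Graphs (Theorem~\ref{thm:minor}).}
For $K_r$-minor-free graphs we build covers with diameter $8\Delta$ and overlap $(r\log n)^{O(1)}$ in time $m\,(r\log n)^{O(1)}$. With these covers all three approximation factors become absolute constants. Since the padded algorithm competes with the decomposition of~\cite{CF25}, it achieves padding parameter $O(\log r)$, without following their construction.

\paragraph{General Metrics (Theorem~\ref{thm:metric}).}
Given a distance matrix, we obtain constant-factor approximations in $O(n^2)$ expected time. For ultrametric embeddings, any approximation factor below $n$ requires $\Omega(n^2)$ distance queries.

\medskip
Our constants are larger than those of~\cite{KR11}, and all diameters are weak diameters. We do not know whether an absolute constant factor can be achieved in time $m^{1+o(1)}$ on every graph.

\paragraph{Recent Related Work.}
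A recent preprint~\cite{SPD26} decomposes a $K_r$-minor-free graph along shortest paths, with depth $\mathrm{poly}(r)\log^7n$, in time $2^{\mathrm{poly}(r)}\,n\log^{23}n$. Placing nets on those paths gives covers comparable to ours, but in time exponential in $r$. Applying the cover-to-decomposition reduction of~\cite{CF25} directly to either cover gives padding parameter $O(\log r+\log\log n)$. Theorem~\ref{thm:pad} is what removes the dependence on $n$.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} contains the definitions and the tools that we take from earlier work. Section~\ref{sec:sep} treats ultrametric embeddings and separating decompositions, and Section~\ref{sec:pad} treats padded decompositions. Section~\ref{sec:minor} is about minor-free graphs, and Section~\ref{sec:metric} gives the tight bound for distance matrices.

\section{Preliminaries}\label{sec:prelim}

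Throughout, $G=(V,E,\ell)$ is a connected undirected graph with $n$ vertices and $m$ edges, and $n$ is sufficiently large. The lengths $\ell(e)$ are integers in $[1,W]$ with $W\le n^{O(1)}$; Sections~\ref{sec:pad} and~\ref{sec:minor} use only that they are positive. We write $d$ for the shortest-path metric and $B(v,t)=\{u: d(u,v)\le t\}$, with a subscript when another graph is meant. We set $d(v,\emptyset)=\infty$. The notation $\Ot$ hides powers of $\log n$. Arithmetic on reals, including $\exp$, $\ln$ and sampling an exponential variable, has unit cost.

\subsection{Decompositions and Embeddings}

For a partition $\cP$ of $V$, let $\cP(v)$ be the cluster of $v$. A random partition is \emph{$\Delta$-bounded} if its clusters always have diameter at most $\Delta$ under $d$.

\begin{definition}[Separating and Padded Decompositions]
Let $\cP$ be a $\Delta$-bounded random partition, and let $\delta\in(0,1]$.
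\begin{itemize}
\item $\cP$ is \emph{$(\beta,\Delta)$-separating} if $\Pr[\cP(u)\ne\cP(v)]\le\beta\, d(u,v)/\Delta$ for all $u,v$.
\item $\cP$ is \emph{$(\beta,\delta,\Delta)$-padded} if $\Pr[B(v,\gamma\Delta)\subseteq\cP(v)]\ge e^{-\beta\gamma}$ for all $v$ and all $\gamma\in[0,\delta]$.
\end{itemize}
\end{definition}

\begin{definition}[Ultrametric Embedding]
An \emph{ultrametric} is a metric with $U(u,w)\le\max\{U(u,v),U(v,w)\}$ for all $u,v,w$. An \emph{ultrametric embedding of distortion $\alpha$} is a random ultrametric $U$ on $V$ such that $U\ge d$ always, and $\E\,U(u,v)\le\alpha\,d(u,v)$ for all $u,v$.
\end{definition}

To \emph{compute} one of these objects means to build a data structure from which independent samples can be drawn. With probability $1-O(1/n)$ over the construction, the sampled distribution has the stated properties. A sample never costs more than the construction.

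\subsection{Covers and Labelings}

\begin{definition}[Neighborhood Cover]
A \emph{$(K,s,\Delta)$-cover} is a family $\cX$ of subsets of $V$ of diameter at most $K\Delta$, such that every ball $B(v,\Delta)$ is contained in a member of $\cX$ and every vertex lies in at most $s$ members. A \emph{$(K,s)$-cover routine} takes any $\Delta>0$, runs in time $\Ot(ms)$, and returns a $(K,s,\Delta)$-cover with probability $1-O(n^{-2})$. We always have $K\ge2$ and $s\le n^{O(1)}$.
\end{definition}

Families may contain repeated sets, which count as different members. The next claim is the reason that covers are useful to us.

\begin{claim}\label{clm:label}
Let $\cX$ be a $(K,s,\Delta)$-cover and $\cP$ a $\Delta$-bounded random partition. There is a random labeling $\phi\colon V\to\cX$ that is constant on the clusters of $\cP$ and satisfies $v\in\phi(v)$ for all $v$.
\end{claim}
\begin{proof}
A cluster $C$ is contained in $B(v,\Delta)$ for any $v\in C$, and hence in some $X\in\cX$. Give the label $X$ to all of $C$.
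\end{proof}

We round fractional labelings by the method of~\cite{KT02}, in its formulation with exponential clocks~\cite{BNS13}. The next four lemmas are standard, and Appendix~\ref{app} proves them in the form we use.

\begin{lemma}[Exponential Clocks]\label{lem:clock}
Let $f_i\colon V\to[0,\infty)$ be finitely many functions with $\sum_if_i(v)>0$ for all $v$. Draw independent exponential variables $\zeta_i$ of mean $1$, and give each $v$ the label $i$ that minimizes $\zeta_i/f_i(v)$ among those with $f_i(v)>0$. Then, for every nonempty $B\subseteq V$,
\[
\Pr[\text{all of $B$ gets one label}]\ \ge\ \frac{\sum_i\min_{u\in B}f_i(u)}{\sum_i\max_{u\in B}f_i(u)}.
\]
In particular, $u$ and $v$ get different labels with probability at most $\sum_i|f_i(u)-f_i(v)|\big/\sum_if_i(u)$.
\end{lemma}

\begin{lemma}[Shifted Partitions, after~\cite{MPX13}]\label{lem:shift}
Let $H$ be a weighted graph with at most $n$ vertices, and let $\lambda>0$. One run of Dijkstra's algorithm samples a partition of $V(H)$, with a rooted spanning tree of each cluster, such that:
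\begin{itemize}
\item each ball $B_H(v,t)$ lies in one cluster with probability at least $e^{-2\lambda t}$;
\item with probability $1-O(n^{-7})$, all root paths in all the trees have length at most $9\ln n/\lambda$.
\end{itemize}
\end{lemma}

\begin{lemma}[Covers of General Graphs]\label{lem:cover}
For every integer $k\ge1$, every graph has a $(36k,\lceil4n^{1/k}\ln n\rceil)$-cover routine.
\end{lemma}

\subsection{Tools for Optimization and Estimation}

\begin{lemma}[Multiplicative Weights; see~\cite{AHK12}]\label{lem:mw}
Let $Q$ be convex, and let $g_i\colon Q\to[-\omega,\omega]$ be at most $J$ convex functions, where $J\ge2$. For $\eta>0$, put $\kappa=\eta/(2\omega^2)$ and $T=\lceil8\omega^2\ln J/\eta^2\rceil$. For $t=1,\dots,T$, let $y^t$ be the probability vector with
\[
y^t_i\ \propto\ \exp\Big(\kappa\sum_{t'<t}g_i(x^{t'})\Big),
\]
and suppose that $x^t\in Q$ satisfies $\sum_iy^t_ig_i(x^t)\le\eta/2$. Then the average $\bar x$ of $x^1,\dots,x^T$ satisfies $g_i(\bar x)\le\eta$ for all $i$.
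\end{lemma}

We use the following results without proof. We call them polynomially many times, and by repetition each call fails with probability at most $n^{-C}$, for a constant $C$ of our choice.

\begin{lemma}[\cite{CKL22,BNW22}]\label{lem:flow}
Consider a directed graph with $M\le n^{O(1)}$ arcs, and integer capacities and costs of absolute value $n^{O(1)}$. A minimum-cost circulation can be found in time $\Ot(M^{1+o(1)})$. If there is no cycle of negative cost, single-source distances can be found in time $\Ot(M)$.
\end{lemma}

\begin{lemma}[Size Estimation~\cite{Coh97}]\label{lem:cohen}
Let $H$ be a weighted graph with at most $n$ vertices, let $Y\subseteq V(H)$, and let $\rho>0$ and $\varepsilon\in(0,1)$. The numbers $|B_H(v,\rho)\cap Y|$, for all $v\in V(H)$, can be estimated within a factor $1\pm\varepsilon$ in total time $\Ot((|V(H)|+|E(H)|)/\varepsilon^2)$.
\end{lemma}

\section{Ultrametric Embeddings and Separating Decompositions}\label{sec:sep}

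This section proves two theorems. Neither algorithm is told the parameter that it competes with.

\begin{theorem}\label{thm:ultra}
Given a $(K,s)$-cover routine, there is an algorithm with running time $m^{1+o(1)}s^3$ and the following guarantee. If $G$ has an ultrametric embedding of distortion $\alpha$, it computes one of distortion at most $50K\alpha$. In particular, every graph admits an $O(k)$-approximation in time $m^{1+o(1)}n^{3/k}$.
\end{theorem}

\begin{theorem}\label{thm:sep}
Given a $(K,s)$-cover routine and $\Delta>0$, there is an algorithm with running time $m^{1+o(1)}s^3$ and the following guarantee. If $G$ has a $(\beta,\Delta)$-separating decomposition, it computes a $(12K\beta,K\Delta)$-separating decomposition. On every graph this holds with $K=36k$ in time $m^{1+o(1)}n^{3/k}$.
\end{theorem}

Both follow from one lemma, in which each edge has a budget that it may spend across several scales. We say that a partition \emph{cuts} an edge if it separates its endpoints.

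\begin{lemma}\label{lem:budget}
Let $\cX_j$ be a $(K,s,\Delta_j)$-cover for each $j$ in an index set of size $L=O(\log n)$. Let the weights $a_j$ and the budgets $b_e$, for $e\in E$, be powers of two in $[n^{-O(1)},n^{O(1)}]$. In time $m^{1+o(1)}s^3$, an algorithm either rejects or computes $K\Delta_j$-bounded random partitions $\cP'_j$ with
\[
\sum_ja_j\Pr[\cP'_j\text{ cuts }e]\le3b_e\qquad\text{for all }e\in E.
\]
It rejects with probability $O(n^{-2})$ if there are $\Delta_j$-bounded random partitions $\cP_j$ with
\begin{equation}\label{eq:budget}
\sum_ja_j\Pr[\cP_j\text{ cuts }e]\le b_e\qquad\text{for all }e\in E.
\end{equation}
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:budget}}

\paragraph{Algorithm Overview.}
We use the labeling relaxation of~\cite{KR11,MST23}, with the sets of the covers as labels. For each $j$, each $X\in\cX_j$ and each $v\in X$ there is a variable $x_{X,v}$. For $v\notin X$, the symbol $x_{X,v}$ denotes the constant $0$. Let $Q$ be the set of vectors with entries in $[0,1]$ that satisfy
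\begin{equation}\label{eq:lip}
|x_{X,u}-x_{X,v}|\le b_e/a_j\qquad\text{for all $j$, all $X\in\cX_j$ and all }e=uv\in E.
\end{equation}
Only $O(msL)$ of these inequalities involve a variable, and $0\in Q$. We look for a point of $Q$ at which all of the following convex functions are small:
\[
g_{j,v}(x)=1-\sum_{X\in\cX_j}x_{X,v},\qquad
g_e(x)=\sum_j\frac{a_j}{b_e}\sum_{X\in\cX_j}|x_{X,u}-x_{X,v}|-2\quad(e=uv).
\]
The purpose of~\eqref{eq:lip} is to bound these functions while keeping $Q$ easy to optimize over.

\begin{claim}\label{clm:feas}
On $Q$, every $g_{j,v}$ and $g_e$ has absolute value at most $\omega=2sL$. If~\eqref{eq:budget} holds, then they are all at most $0$ at some $x^*\in Q$.
\end{claim}
\begin{proof}
The sum in $g_{j,v}$ has at most $s$ nonzero terms. The double sum in $g_e$ has at most $2sL$ nonzero terms, and~\eqref{eq:lip} makes each of them, with its factor $a_j/b_e$, at most $1$. This proves the first statement.

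Let $\phi_j$ be the labeling that Claim~\ref{clm:label} gives for $\cP_j$, and set $x^*_{X,v}=\Pr[\phi_j(v)=X]$ for $X\in\cX_j$. This is $0$ for $v\notin X$, and $g_{j,v}(x^*)=0$. For an edge $e=uv$, the difference $|x^*_{X,u}-x^*_{X,v}|$ is at most the probability that exactly one of $u,v$ has label $X$. That event forces $\cP_j$ to cut $e$, which has probability at most $b_e/a_j$. So $x^*\in Q$. When $e$ is cut, the event occurs for at most two labels $X$. Hence $\sum_{X\in\cX_j}|x^*_{X,u}-x^*_{X,v}|\le2\Pr[\cP_j\text{ cuts }e]$, and~\eqref{eq:budget} gives $g_e(x^*)\le0$.
\end{proof}

Optimization over $Q$ is dual to a circulation problem. We spell out this classical duality, writing $z_+=\max\{z,0\}$.

\begin{claim}\label{clm:dual}
Consider a directed graph with $M\le n^{O(1)}$ arcs, no isolated nodes, and a distinguished node $0$. Each arc $(a,b)$ has an integer cost $c_{ab}$ and is either \emph{hard} or \emph{soft}. Soft arcs have integer weights $u_{ab}\ge0$. All numbers have absolute value $n^{O(1)}$. Suppose the system
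\[
x_0=0,\qquad x_b-x_a\le c_{ab}\quad\text{for all hard arcs }(a,b)
\]
is feasible. Then a solution minimizing $\sum_{\mathrm{soft}}u_{ab}(x_b-x_a-c_{ab})_+$ can be found in time $\Ot(M^{1+o(1)})$.
\end{claim}
\begin{proof}
Let $u^*$ be the total weight of the soft arcs, and give every hard arc the weight $u^*+1$. Write $z_{ab}=x_b-x_a-c_{ab}$ and $\Phi(x)=\sum u_{ab}(z_{ab})_+$, where the sum is over all arcs. For every $x$ and every circulation $f$ with $0\le f\le u$,
\begin{equation}\label{eq:weak}
\Phi(x)\ \ge\ \sum f_{ab}z_{ab}\ =\ -\sum f_{ab}c_{ab},
\end{equation}
and the inequality holds term by term.

Use Lemma~\ref{lem:flow} to find a minimum-cost circulation $f$. Its residual graph has no negative cycle. Let $x$ be the distances in the residual graph from a new source joined to all nodes at cost $0$, shifted so that $x_0=0$. Then $z_{ab}\le0$ if $f_{ab}<u_{ab}$, and $z_{ab}\ge0$ if $f_{ab}>0$. Thus~\eqref{eq:weak} is tight, and $x$ minimizes $\Phi$ over all vectors. Since $\Phi$ equals the objective on solutions of the system, it remains to show that $x$ is a solution.

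Decompose $f$ into cycles, and discard those made only of hard arcs. They have nonnegative cost because the system is feasible, so the remaining circulation $f'$ is also optimal. Every remaining cycle uses a soft arc, so $f'\le u^*$ on all arcs. Inequality~\eqref{eq:weak} is tight for $x$ and $f'$, hence tight in each term. On a hard arc $f'_{ab}<u_{ab}$, which forces $z_{ab}\le0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:budget}]
Apply Lemma~\ref{lem:mw} to the $J=nL+m$ functions above, with $\omega=2sL$ and $\eta=1/4$. There are $\Ot(s^2)$ rounds. In a round with weights $y$, round each entry down to a multiple of a power of two that is $\Theta(\eta/(J\omega))$, obtaining $\hat y\ge0$ with $\|y-\hat y\|_1\le\eta/(2\omega)$. Let the iterate $x$ minimize $\sum_i\hat y_ig_i$ over $Q$.

This minimization is an instance of Claim~\ref{clm:dual} with $O(msL)$ arcs, where the node $0$ stands for the constant $0$. Indeed, $Q$ is defined by upper bounds on differences. Also $|x_a-x_b|=(x_a-x_b)_++(x_b-x_a)_+$, and $-x_a=(x_0-x_a+1)_+-1$ on $Q$. Scaling the variables and the objective by powers of two makes all data integers of size $n^{O(1)}$. The total time is $\Ot(s^2(msL)^{1+o(1)})=m^{1+o(1)}s^3$.

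If~\eqref{eq:budget} holds, then Claim~\ref{clm:feas} gives
\[
\sum_iy_ig_i(x)\le\sum_i\hat y_ig_i(x)+\frac\eta2\le\sum_i\hat y_ig_i(x^*)+\frac\eta2\le\frac\eta2
\]
in each round. So the average $\bar x$ has $g_i(\bar x)\le1/4$ for all $i$. The algorithm checks these inequalities and rejects if one fails.

Otherwise, it samples $\cP'_j$ by applying Lemma~\ref{lem:clock} to the functions $v\mapsto\bar x_{X,v}$, for $X\in\cX_j$, and grouping the vertices by label. Only vertices of $X$ can get the label $X$, so $\cP'_j$ is $K\Delta_j$-bounded. Since $\sum_{X\in\cX_j}\bar x_{X,u}\ge3/4$, every edge $e=uv$ satisfies
\[
\sum_ja_j\Pr[\cP'_j\text{ cuts }e]\le\frac43\sum_ja_j\sum_{X\in\cX_j}|\bar x_{X,u}-\bar x_{X,v}|\le\frac43\cdot\frac94\,b_e=3b_e.\qedhere
\]
\end{proof}

\subsection{Choosing the Budgets}

Let $\hat\ell(e)$ be $\ell(e)$ rounded up to a power of two.

\begin{proof}[Proof of Theorem~\ref{thm:ultra}]
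Let $j_{\max}=\lceil\log_2(nW)\rceil$. For $0\le j\le j_{\max}$, take $\Delta_j=a_j=2^j$ and compute a $(K,s,\Delta_j)$-cover. For each power of two $\mu\in[1,2nW]$, run Lemma~\ref{lem:budget} with $b_e=2\mu\hat\ell(e)$. Keep the smallest $\mu$ that is not rejected.

Let $U$ be an embedding of distortion $\alpha$. We may assume $1\le\alpha\le nW$, since the ultrametric with all distances equal to $nW$ has distortion at most $nW$. The relation $U(u,v)\le2^j$ is an equivalence relation, and its classes form a $2^j$-bounded partition $\cP_j$. For an edge $e=uv$,
\[
\sum_j2^j\Pr[\cP_j\text{ cuts }e]=\E\sum_j2^j\,\mathbf 1[U(u,v)>2^j]\le2\,\E\,U(u,v)\le2\alpha\ell(e).
\]
Hence~\eqref{eq:budget} holds whenever $\mu\ge\alpha$, and the value that we keep is at most $2\alpha$.

Sample the partitions $\cP'_j$, and let $\cP'_{-1}$ be the partition into singletons. Define
\[
U'(u,v)=\max_{-1\le j\le j_{\max}}K2^{j+1}\cdot\mathbf 1[\cP'_j(u)\ne\cP'_j(v)].
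\]
Each term satisfies the ultrametric inequality, so $U'$ is an ultrametric. Its tree is obtained by refining the partitions from the top scale down. Let $u\ne v$, and let $j$ be the largest index at which they are separated. If $j<j_{\max}$, they share a cluster of $\cP'_{j+1}$, so $d(u,v)\le K2^{j+1}$. If $j=j_{\max}$, the same holds because $d(u,v)\le nW$. Thus $U'\ge d$.

For an edge $e=uv$, bounding the maximum by the sum gives
\[
\E\,U'(u,v)\le K+2K\cdot3b_e\le K+24K\mu\ell(e)\le25K\mu\ell(e)\le50K\alpha\ell(e).
\]
The triangle inequality along a shortest path extends this to all pairs. The last statement of the theorem follows from Lemma~\ref{lem:cover}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Fix a vertex $v_0$. If $B(v_0,\Delta)=V$, return the partition $\{V\}$. Otherwise some pair at distance in $(\Delta,nW]$ is separated by every $\Delta$-bounded partition, so $\beta/\Delta\ge1/(nW)$.

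For each power of two $\mu\in[1/(nW),1]$, run Lemma~\ref{lem:budget} with the single scale $\Delta$, weight $1$, and budgets $b_e=\mu\hat\ell(e)$. Keep the smallest $\mu$ that is not rejected. Condition~\eqref{eq:budget} holds whenever $\mu\ge\min\{\beta/\Delta,1\}$, so this value is at most $2\beta/\Delta$. The output is $K\Delta$-bounded and cuts each edge $e$ with probability at most $6\mu\ell(e)\le12\beta\ell(e)/\Delta$. A union bound along a shortest path shows that it separates any $u,v$ with probability at most $12K\beta\cdot d(u,v)/(K\Delta)$.
\end{proof}

\begin{remark}
The first algorithm also estimates the optimal distortion, since $25K\mu$ lies between the optimum and $50K$ times the optimum. In Theorems~\ref{thm:sep} and~\ref{thm:pad}, if good decompositions exist at every scale, then running the algorithm at scale $\Delta/K$ meets the diameter bound $\Delta$ exactly.
\end{remark}

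\section{Padded Decompositions via an Implicit Program}\label{sec:pad}

We now keep whole balls together. The algorithm of this section needs no flow computations.

\begin{theorem}\label{thm:pad}
Given a $(K,s)$-cover routine, $\Delta>0$ and $\delta\in(0,1]$, there is an algorithm with running time $m\,(s\log n)^{O(1)}$ and the following guarantee. If $G$ has a $(\beta,\delta,\Delta)$-padded decomposition, it computes a
\[
\Big(16K\Big(\beta+\frac3\delta\Big),\ \frac{\delta}{4K},\ K\Delta\Big)\text{-padded decomposition.}
\]
On every graph this holds with $K=36k$ in time $\Ot(mn^{O(1/k)})$.
\end{theorem}

Thus the quality $\max\{\beta,1/\delta\}$, in the terminology of~\cite{KPP26}, is preserved up to a factor $O(K)$. Fix $\rho=\delta\Delta$ and a $(K,s,\Delta)$-cover $\cX$. The proof passes through the following object.

\begin{definition}[$p$-Efficient Family]
For $p\in(0,1]$, a family $\cS$ of sets of diameter at most $K\Delta$ is \emph{$p$-efficient} if, for some $T\ge1$:
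\begin{itemize}
\item every ball $B(w,\rho)$ is contained in at least $pT/2$ members of $\cS$;
\item every vertex lies in at most $2T$ members of $\cS$.
\end{itemize}
\end{definition}

The family may have large overlap. Only the ratio of the two counts will enter the padding parameter.

\subsection{Finding an Efficient Family}

\begin{lemma}\label{lem:family}
Let $p\in[1/(2s),1]$. In time $m\,(s\log n)^{O(1)}$, an algorithm either rejects or returns a $p$-efficient family with $T=(s\log n)^{O(1)}$. It rejects with probability $O(n^{-2})$ if $p\le1/s$, or if some $\Delta$-bounded random partition has $\Pr[B(w,\rho)\subseteq\cP(w)]\ge p$ for all $w$.
\end{lemma}

\paragraph{Algorithm Overview.}
For $X\in\cX$, let $X^\circ=\{w:d(w,V\setminus X)>\rho\}$ be the set of vertices whose $\rho$-ball lies in $X$. It is found by one run of Dijkstra's algorithm on the edges incident to $X$. A path of length at most $\rho$ from $w\in X^\circ$ stays in $X$, so
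\begin{equation}\label{eq:local}
B(w,\rho)=B_{G[X]}(w,\rho)\qquad\text{for all }w\in X^\circ.
\end{equation}
Take variables $x_{X,v}\in[0,1]$ for $v\in X$ and $z_{X,w}\in[0,1]$ for $w\in X^\circ$, and consider the system
\begin{align}
p-\sum_{X:\,w\in X^\circ}z_{X,w}&\le0&&\text{for all }w\in V,\label{eq:cov}\\
\sum_{X:\,v\in X}x_{X,v}-1&\le0&&\text{for all }v\in V,\label{eq:load}\\
z_{X,w}-x_{X,v}&\le0&&\text{for all }X\in\cX,\ w\in X^\circ,\ v\in B(w,\rho).\label{eq:link}
\end{align}
There are $O(sn)$ variables and at most $3sn^2$ constraints. We run multiplicative weights without ever listing the constraints~\eqref{eq:link}, and then take level sets of $z$.

\begin{claim}\label{clm:padfeas}
The system is feasible under either condition of Lemma~\ref{lem:family}.
\end{claim}
\begin{proof}
If $p\le1/s$, set all variables to $1/s$. Since $\rho\le\Delta$, each $w$ lies in some $X^\circ$, so~\eqref{eq:cov} holds. The other constraints are immediate.

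In the other case, take the labeling $\phi$ of Claim~\ref{clm:label}. Let $x_{X,v}=\Pr[\phi(v)=X]$, and let $z_{X,w}$ be the probability that all of $B(w,\rho)$ has label $X$. The latter event can occur only if $w\in X^\circ$. It occurs for some $X$ whenever $B(w,\rho)\subseteq\cP(w)$, which gives~\eqref{eq:cov}. Constraints~\eqref{eq:load} and~\eqref{eq:link} follow from the definitions.
\end{proof}

\begin{claim}\label{clm:implicit}
Let $\eta=p/(2s)$. If the system is feasible, then in time $m\,(s\log n)^{O(1)}$ and with probability $1-O(n^{-2})$ we can find $(\bar x,\bar z)$ at which every left-hand side is at most $\eta$. Its entries are multiples of $1/T$, for an integer $T=(s\log n)^{O(1)}$.
\end{claim}
\begin{proof}
Apply Lemma~\ref{lem:mw} to the left-hand sides, over the unit cube, with $\omega=s$ and $J=3sn^2$. Since $\eta\ge1/(4s^2)$, the number of rounds is $T=O(s^6\log n)$. All iterates will be $0/1$ vectors.

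Fix a round, and let $\Sigma_{X,v}$ and $\Gamma_{X,w}$ be the sums of $x_{X,v}$ and $z_{X,w}$ over the earlier rounds. They are integers in $[0,T]$. We keep the unnormalized weights $A_w$ of~\eqref{eq:cov} and $C_v$ of~\eqref{eq:load} explicitly. The unnormalized weight of a constraint~\eqref{eq:link} is the product $e^{\kappa\Gamma_{X,w}}\cdot e^{-\kappa\Sigma_{X,v}}$. Let $\Psi$ be the total weight of all constraints. The weighted sum of the left-hand sides is an affine function, in which the coefficients of $z_{X,w}$ and $x_{X,v}$ are, respectively,
\[
e^{\kappa\Gamma_{X,w}}\sum_{v\in B(w,\rho)}e^{-\kappa\Sigma_{X,v}}-A_w
\qquad\text{and}\qquad
C_v-e^{-\kappa\Sigma_{X,v}}\sum_{w\in X^\circ\cap B(v,\rho)}e^{\kappa\Gamma_{X,w}}.
\]
By~\eqref{eq:local}, both sums range over balls of $G[X]$. Split $X$ into $T+1$ classes by the value of $\Sigma_{X,v}$, and split $X^\circ$ likewise by $\Gamma_{X,w}$. Applying Lemma~\ref{lem:cohen} to each class estimates all the sums within a factor $1\pm\eta/4$. The graphs $G[X]$ have total size $O(ms)$, so this takes time $\Ot(msT/\eta^2)$.

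Each weight of a constraint~\eqref{eq:link} appears in exactly two coefficients. Hence the errors in the coefficients have total absolute value at most $\eta\Psi/2$. Set a variable to $1$ if its estimated coefficient is negative, and to $0$ otherwise. If this choice is not optimal for a variable, then its true coefficient is no larger in absolute value than its error. The affine function is therefore within $\eta\Psi/2$ of its minimum over the cube. By feasibility, that minimum is at most $0$. Dividing by $\Psi$ gives the hypothesis of Lemma~\ref{lem:mw}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:family}]
Run the algorithm of Claim~\ref{clm:implicit}. Let $\cS$ consist of the sets
\[
S_{X,t}=\bigcup\big\{B(w,\rho):w\in X^\circ,\ \bar z_{X,w}\ge t/T\big\}\subseteq X\qquad(X\in\cX,\ 1\le t\le T).
\]
Each of them, and the distances from its vertices to its complement, can be computed by Dijkstra's algorithm on the edges incident to $X$. So we can test the two conditions of $p$-efficiency for this $T$, and we reject if either fails.

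Suppose that every left-hand side is at most $\eta$. By~\eqref{eq:cov}, the ball $B(w,\rho)$ lies in at least $T\sum_X\bar z_{X,w}\ge T(p-\eta)\ge pT/2$ members. If $v\in S_{X,t}$, then~\eqref{eq:link} gives $t/T\le\bar x_{X,v}+\eta$. By~\eqref{eq:load}, the number of members containing $v$ is thus at most
\[
T\sum_{X:\,v\in X}(\bar x_{X,v}+\eta)\le T(1+\eta+s\eta)\le2T.
\]
So the test is passed. Claims~\ref{clm:padfeas} and~\ref{clm:implicit} now give the bound on the rejection probability.
\end{proof}

\subsection{Rounding an Efficient Family}

Conroy and Filtser~\cite{CF25} turn a cover into a padded decomposition by adding exponential shifts to the distances from the boundaries of its sets. We use a version of their idea in which the ratio $1/p$ takes the place of the overlap.

\begin{lemma}\label{lem:round}
A $p$-efficient family yields a $K\Delta$-bounded random partition $\cP$ with
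\[
\Pr[B(v,t)\subseteq\cP(v)]\ge(p/8)^{16t/\rho}\qquad\text{for all $v$ and all }0\le t\le\rho/4.
\]
\end{lemma}
\begin{proof}
Let $\lambda=(4/\rho)\ln(8/p)$. For $S\in\cS$, define
\[
h_S(u)=\min\big\{(d(u,V\setminus S)-\rho/2)_+,\ \rho/2\big\},\qquad f_S(u)=e^{\lambda h_S(u)}-1.
\]
The function $h_S$ is $1$-Lipschitz, vanishes outside $S$, and equals $\rho/2$ when $B(u,\rho)\subseteq S$. In particular $\sum_Sf_S(u)>0$ for all $u$. Apply Lemma~\ref{lem:clock} and group the vertices by label. Each cluster lies in a member of $\cS$, so the partition is $K\Delta$-bounded.

Fix $v$ and $t\le\rho/4$, and let $B=B(v,t)$. If $f_S(u)>0$ for some $u\in B$, then $d(u,V\setminus S)>\rho/2\ge d(u,v)$, so $v\in S$. Hence only the $N\le2T$ sets containing $v$ contribute to the sums in Lemma~\ref{lem:clock}. Put
\[
A=\sum_{S\ni v}e^{\lambda h_S(v)}\ \ge\ \frac{pT}2\,e^{\lambda\rho/2}=\frac{32T}p,
\qquad
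\theta=\frac NA\le\frac p{16}=\frac{e^{-\lambda\rho/4}}2\le\frac{e^{-\lambda t}}2.
\]
By the Lipschitz property, $\sum_S\min_Bf_S\ge e^{-\lambda t}A-N$ and $\sum_S\max_Bf_S\le e^{\lambda t}A-N$. Therefore
\[
\Pr[B\subseteq\cP(v)]\ \ge\ \frac{e^{-\lambda t}-\theta}{e^{\lambda t}-\theta}\ \ge\ e^{-4\lambda t}=(p/8)^{16t/\rho}.
\]
The second inequality holds because $x\mapsto\ln(e^x-\theta)$ has derivative $e^x/(e^x-\theta)\le2$ on $[-\lambda t,\lambda t]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pad}]
Run Lemma~\ref{lem:family} for every power of two $p\in[1/(2s),1]$, and keep the largest $p$ that is not rejected. The largest power of two not exceeding $\max\{e^{-\beta\delta},1/s\}$ is in this range and meets one of the two conditions of that lemma. So the value we keep satisfies $p\ge e^{-\beta\delta}/2$. Now apply Lemma~\ref{lem:round}. For $\gamma\le\delta/(4K)$, the radius $t=\gamma K\Delta$ is at most $\rho/4$, and
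\[
\Pr[B(v,t)\subseteq\cP(v)]\ge\exp\Big(-\frac{16\gamma K}{\delta}\,(\beta\delta+\ln16)\Big)\ge e^{-16K(\beta+3/\delta)\gamma}.
\]
The last statement of the theorem follows from Lemma~\ref{lem:cover}.
\end{proof}

\section{Optimal Decompositions of Minor-Free Graphs in Near-Linear Time}\label{sec:minor}

The factor $k$ in our guarantees comes entirely from the cover. On minor-free graphs we can build better covers just as quickly. We assume that $r$ is given and, without loss of generality, that $3\le r\le n+1$.

\begin{theorem}\label{thm:minor}
Let $G$ be $K_r$-minor-free.
\begin{itemize}
\item For every $\Delta>0$, an $(O(\log r),\Omega(1),\Delta)$-padded decomposition of $G$ can be computed in time $m\,(r\log n)^{O(1)}$.
\item Theorems~\ref{thm:ultra} and~\ref{thm:sep} hold for $G$ with $K=8$ and running time $m^{1+o(1)}r^{O(1)}$.
\end{itemize}
\end{theorem}

The proof combines an existence theorem with a new cover routine.

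\begin{lemma}[Theorem 1 of~\cite{CF25}]\label{lem:cf}
There are absolute constants $c_0,\delta_0>0$ such that every weighted $K_r$-minor-free graph has a $(c_0\log r,\delta_0,\Delta)$-padded decomposition for every $\Delta>0$.
\end{lemma}

\begin{lemma}\label{lem:minorcover}
$K_r$-minor-free graphs have an $(8,O(r^{13}\log^7n))$-cover routine.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
For the first item, apply Theorem~\ref{thm:pad} at scale $\Delta/8$, with $\delta=\delta_0$ and the routine of Lemma~\ref{lem:minorcover}. By Lemma~\ref{lem:cf}, the result is $(128(c_0\log r+3/\delta_0),\delta_0/32,\Delta)$-padded. For the second item, use the same routine in Theorems~\ref{thm:ultra} and~\ref{thm:sep}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:minorcover}}

\paragraph{Algorithm Overview.}
We split the graph recursively by shifted partitions, with clusters so much larger than $\Delta$ that a given $\Delta$-ball is unlikely ever to be cut. This makes progress unless one cluster holds almost all the vertices. In that case we sample root paths of its spanning tree, cover their neighborhoods by balls of radius $4\Delta$, delete those neighborhoods, and try again. The sample meets every ball that many root paths pass through. As a result, a tree found later rarely meets a random root path of an earlier tree, and $r$ such trees would contain a $K_r$ minor.

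Deleting short paths to split a minor-free graph goes back to Plotkin, Rao and Smith~\cite{PRS94}. The step from trees with rarely colliding root paths to a clique minor follows the \emph{stochastic connectors} of Bonnet, Korhonen, Le, Li and Masa\v{r}\'{\i}k~\cite{BKL26}, who build on~\cite{KL24} and obtain their trees by reweighting vertices.

The parameters are
\[
\theta=\frac1{2r^2},\quad\Lambda=\lceil2r^2\ln n\rceil,\quad\lambda=\frac1{4r\Lambda\Delta},\quad R=\frac{9\ln n}\lambda,\quad h=\Big\lfloor\frac R\Delta\Big\rfloor+1,\quad\xi=\frac1{2r^4h},\quad q=\Big\lceil\frac{8\ln n}\xi\Big\rceil.
\]
Thus $h=O(r^3\log^2n)$ and $q=O(r^7\log^3n)$. Given a root path of length at most $R$, consider for each integer $i\ge0$ the first vertex, if any, whose distance from the root along the path lies in $[i\Delta,(i+1)\Delta)$. Call these vertices the \emph{marks} of the path. There are at most $h$ marks, the root is one of them, and every vertex of the path is within distance $\Delta$ of a mark along the path.

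\begin{algorithm}[H]
\caption{$\Carve(A)$}
\KwIn{a nonempty set $A\subseteq V$}
\KwOut{subsets of $A$ of diameter at most $8\Delta$}
\lIf{$|A|=1$}{output $A$ and \Return}
$H\gets G[A]$ and $D\gets\emptyset$\;
\For{$a=1$ \KwTo $r$}{
  Sample a partition of $G[A\setminus D]$ by Lemma~\ref{lem:shift} with parameter $\lambda$\;
  \If{every cluster has at most $(1-\theta)|A|$ vertices}{
    Call $\Carve(C)$ for every cluster $C$, and \Return\;
  }
  Let $F_a$ be the tree of the largest cluster, and abort if it has a root path longer than $R$\;
  Sample $q$ vertices of $F_a$ uniformly and independently\;
  \ForEach{mark $z$ of a root path to a sampled vertex}{
    Output $B_H(z,4\Delta)$, and set $D\gets D\cup B_H(z,2\Delta)$\;
  }
}
Abort\;
\end{algorithm}

Since $(1-\theta)^\Lambda n\le1$, calls with $|A|\ge2$ occur on at most $\Lambda$ levels of the recursion. The sets $A$ on one level are disjoint.

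\begin{claim}\label{clm:abort}
If $G$ is $K_r$-minor-free, then $\Carve(V)$ aborts with probability $O(n^{-3}\log n)$.
\end{claim}
\begin{proof}
Fix a call. For $y\in V(F_a)$, let $\pi_a(y)$ be the vertex set of the root path to $y$ in $F_a$. For other $y\in A$, let $\pi_a(y)=\emptyset$. Call $w\in A$ \emph{busy in round $a$} if $\pi_a(y)$ meets $B_H(w,\Delta)$ for at least $\xi|A|$ vertices $y$.

If $w$ is busy, then some sampled path meets $B_H(w,\Delta)$, except with probability $e^{-\xi q}\le n^{-8}$. In that case $w$ is within distance $2\Delta$ in $H$ of a mark, and it joins $D$. Together with Lemma~\ref{lem:shift}, this shows that with probability $1-O(n^{-7})$ a round does not abort and puts all its busy vertices into $D$. There are at most $n\Lambda r=O(n^4\log n)$ rounds in the whole recursion. So with the claimed probability all rounds behave in this way. We assume this, and show that a call which completes $r$ rounds yields a $K_r$ minor.

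Let $a<b$, and fix a root path of $F_b$. It avoids the vertices deleted in round $a$, so none of its marks was busy in round $a$. The path is covered by the balls $B_H(w,\Delta)$ around its at most $h$ marks $w$. Hence it meets $\pi_a(y)$ for at most $h\xi|A|$ vertices $y$. For independent uniform $y,y'\in A$, it follows that
\begin{equation}\label{eq:collide}
\Pr[\pi_a(y)\cap\pi_b(y')\ne\emptyset]\le h\xi=\frac1{2r^4}.
\end{equation}

For each pair $\{a,b\}$ of distinct rounds, choose $y_{ab}=y_{ba}\in A$ uniformly and independently. Consider the following two conditions.
\begin{itemize}
\item[(i)] Every $y_{ab}$ lies in both $F_a$ and $F_b$.
\item[(ii)] $\pi_a(y_{ab})\cap\pi_{a'}(y_{a'b'})=\emptyset$ whenever $a\ne a'$ and $\{a,b\}\ne\{a',b'\}$.
\end{itemize}
Each tree misses fewer than $\theta|A|$ vertices, so (i) fails with probability at most $\binom r2\cdot2\theta<1/2$. Condition (ii) concerns at most $r^4/2$ pairs of paths, so by~\eqref{eq:collide} it fails with probability at most $1/4$. Fix a choice that satisfies both.

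Let $a<b$. The root of $F_a$ is a mark, so it was deleted in round $a$ and is not in $F_b$. Thus the path $\pi_a(y_{ab})$ starts outside $\pi_b(y_{ab})$ and ends inside it. Let $Y_{ab}$ be its nonempty initial segment before its first vertex in $\pi_b(y_{ab})$, and let $Y_{ba}=\pi_b(y_{ab})$. Then $Y_{ab}$ and $Y_{ba}$ are disjoint and joined by an edge.

Now put $Z_a=\bigcup_{b\ne a}Y_{ab}$ for $1\le a\le r$. Each $Z_a$ is connected, being a union of root paths of $F_a$. These sets are pairwise disjoint by (ii) and the previous paragraph, and they are pairwise adjacent. They form a $K_r$ minor, a contradiction.
\end{proof}

\begin{claim}\label{clm:capture}
For each $v\in V$, the probability that $\Carve(V)$ ends without aborting and outputs no set containing $B(v,\Delta)$ is at most $1/2$.
\end{claim}
\begin{proof}
Let $B=B(v,\Delta)$, and follow the calls whose set $A$ contains $v$. Suppose that $B\subseteq A\setminus D$ at the start of a round, as is the case initially. Shortest paths from $v$ to points of $B$ stay in $B$, so $B$ is also the $\Delta$-ball around $v$ in $G[A\setminus D]$ and in $H$. By Lemma~\ref{lem:shift}, the partition of this round splits $B$ with conditional probability at most $2\lambda\Delta$.

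Suppose it does not split $B$. If the algorithm recurses, then $B$ is contained in the set of one recursive call. Otherwise, either $B$ is still disjoint from $D$ after the round, or it meets $B_H(z,2\Delta)$ for a mark $z$. In the latter case $B\subseteq B_H(z,4\Delta)$, which is output. A call with $|A|=1$ also outputs a set containing $B$. So $B$ is lost only if it is split in one of at most $r\Lambda$ rounds. This has probability at most $r\Lambda\cdot2\lambda\Delta=1/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:minorcover}]
Run $\Carve(V)$ independently $3\lceil\log_2n\rceil$ times, and return all the sets that are output. They have diameter at most $8\Delta$. By Claims~\ref{clm:abort} and~\ref{clm:capture} and a union bound over $v$, with probability $1-O(n^{-2})$ no run aborts and every $\Delta$-ball is covered.

In one run, a vertex belongs to at most $\Lambda+1$ calls, and each call outputs at most $rqh$ sets. So the overlap is at most $s=O(\Lambda rqh\log n)=O(r^{13}\log^7n)$. Each call performs $O(rqh)$ shortest-path computations inside $G[A]$. The sets on one level are disjoint, so the total time is $\Ot(ms)$.
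\end{proof}

\section{A Tight Quadratic Bound for General Metrics}\label{sec:metric}

We finish with the input model of~\cite{KR11,MST23}, in which the metric is given by its distance matrix. As before, distances are polynomially bounded integers.

\begin{theorem}\label{thm:metric}
Consider an $n$-point metric with constant-time access to distances.
\begin{itemize}
\item The guarantees of Theorems~\ref{thm:ultra},~\ref{thm:sep} and~\ref{thm:pad} can be achieved, with absolute constant factors lost in all parameters, in expected time $O(n^2)$.
\item Any algorithm that, with constant probability, computes an ultrametric embedding whose distortion is less than $n$ times the optimum makes $\Omega(n^2)$ distance queries.
\end{itemize}
\end{theorem}

The upper bound uses the following spanner. The lower bound hides a single short distance, as in the query lower bounds of~\cite{Ind99} and~\cite[Section~6]{KPW25}.

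\begin{lemma}[\cite{BS07}]\label{lem:spanner}
Given an $n$-point metric $d$, a graph $H$ on its points with $O(n^{3/2})$ edges and $d\le d_H\le3d$ can be found in expected time $O(n^2)$. Each edge $uv$ of $H$ has length $d(u,v)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
Run our algorithms on $H$, with $k$ a constant large enough that their running time $n^{3/2+O(1/k)+o(1)}$ is $O(n^2)$. It remains to transfer the guarantees between the two metrics.

A $(\beta,\Delta)$-separating decomposition of $d$ is $(3\beta,3\Delta)$-separating for $d_H$. A $(\beta,\delta,\Delta)$-padded decomposition of $d$ is $(3\beta,\delta/3,3\Delta)$-padded for $d_H$. Multiplying an embedding of $d$ by $3$ gives an embedding of $d_H$ with at most three times the distortion. In the other direction, a decomposition or embedding of $d_H$ is also one of $d$. The diameter bound is unchanged, $\beta$ or the distortion grows by a factor of at most $3$, and $\delta$ shrinks by a factor of at most $3$. This proves the first item.

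For the second item, choose a pair of points uniformly at random, give it distance $1$, and give all other pairs distance $n$. This is an ultrametric, so the optimal distortion is $1$. Fix the random bits of an algorithm that makes at most $q$ queries, and consider its execution when every answer is $n$. Unless the hidden pair is among the pairs queried in this execution, the algorithm returns one fixed distribution. If that distribution is correct for some hidden pair, then this pair has expected distance less than $n$, while all other pairs always have distance at least $n$. So it is correct for at most one hidden pair. The success probability is therefore at most $(q+1)/\binom n2$.
\end{proof}

\appendix

\section{Missing Proofs from Section~\ref{sec:prelim}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:clock}]
Write $a_i=\min_Bf_i$ and $b_i=\max_Bf_i$. Suppose that $a_i>0$ and that $\zeta_i/a_i<\zeta_j/b_j$ for all $j\ne i$, where a zero denominator gives $\infty$. Then all of $B$ gets the label $i$. This event has probability $a_i/(a_i+\sum_{j\ne i}b_j)\ge a_i/\sum_jb_j$. The events for different $i$ are disjoint, so summing gives the first bound. For $B=\{u,v\}$, the complementary probability is at most $\sum_i(b_i-a_i)/\sum_ib_i$, which gives the second.
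\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shift}]
Apply Lemma~\ref{lem:clock} to the functions $f_c(v)=e^{-\lambda d_H(c,v)}$ for $c\in V(H)$. On $B_H(v,t)$, each $f_c$ lies between $e^{-\lambda t}f_c(v)$ and $e^{\lambda t}f_c(v)$. This gives the first item.

The label of $v$ is the almost surely unique $c$ minimizing $d_H(c,v)+(\ln\zeta_c)/\lambda$. Add a source with an arc of length $(\ln\zeta_c)/\lambda$ to each $c$, shifting these lengths by a common amount to make them positive. A shortest-path tree from the source, with the source removed, consists of one spanning tree for each cluster. If $v$ has label $c$, its root path has length $d_H(c,v)\le(\ln\zeta_v-\ln\zeta_c)/\lambda$. With probability $1-O(n^{-7})$ all clocks lie in $[n^{-8},n]$, which gives the second item.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Take all clusters of $s=\lceil4n^{1/k}\ln n\rceil$ independent partitions from Lemma~\ref{lem:shift}, with $\lambda=\ln n/(2k\Delta)$. Each vertex lies in $s$ clusters. A given $\Delta$-ball lies in a cluster of a given partition with probability at least $n^{-1/k}$, so it is split by all of them with probability at most $n^{-4}$. With probability $1-O(sn^{-7})$, all clusters have diameter at most $18\ln n/\lambda=36k\Delta$. A union bound completes the proof.
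\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mw}]
Let $\Psi_t=\sum_i\exp\big(\kappa\sum_{t'<t}g_i(x^{t'})\big)$, so that $\Psi_1\le J$. By Hoeffding's lemma,
\[
\frac{\Psi_{t+1}}{\Psi_t}=\sum_iy^t_ie^{\kappa g_i(x^t)}\le\exp\Big(\frac{\kappa\eta}2+\frac{\kappa^2\omega^2}2\Big)=e^{3\kappa\eta/4}.
\]
Each term of $\Psi_{T+1}$ is at most $\Psi_{T+1}$. Taking logarithms and using convexity, we get
\[
g_i(\bar x)\le\frac1T\sum_{t=1}^Tg_i(x^t)\le\frac{\ln J}{\kappa T}+\frac{3\eta}4\le\eta.\qedhere
\]
\end{proof}

\end{document}
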